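\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\def\C#1{{\mathcal{#1}}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}

\title{Uniform convergence of Rothe scheme for parabolic hemivariational inequalities and the set of its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Rothe method for the inclusion $u'+Au+\iota^*\partial J(\iota u)\ni f$, where $A$ is pseudomonotone and $\partial J$ is a Clarke subdifferential. Under the usual growth and coercivity conditions, compactness of $\iota$ alone implies that a subsequence of the interpolants converges to a solution strongly in $C([0,T];H)$. This holds on arbitrary time grids, for $\theta$-schemes with $\theta\in[\frac12,1]$, with Galerkin approximation in space, and for a general class of multivalued operators. We then answer a question of Kalita by showing that not every solution is a limit of the method: a semilinear heat system has a continuum of solutions, while all its Rothe sequences converge to the same one. If, however, the elliptic problems are solved up to a tolerance that vanishes slowly enough, then the discrete solution sets converge to the whole solution set in the Hausdorff distance. No single rate of the tolerance works for all data.
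\end{abstract}

\section{Introduction}
Hemivariational inequalities (HVIs) describe nonmonotone and multivalued laws by means of the Clarke subdifferential, see \cite{NP}. We consider the parabolic problem
\begin{equation}\label{eq:hvi}
u'(t)+Au(t)+\iota^*\partial J(\iota u(t))\ni f(t),\qquad u(0)=u_0,
\end{equation}
in an evolution triple $V\subset H\subset V^*$. The compact operator $\iota:V\to U$ is typically an embedding or a trace.

Kalita \cite[Theorem 2]{K1} proved that a subsequence of the backward Euler (Rothe) approximations on uniform grids converges weakly to a solution of \eqref{eq:hvi}. Apart from the conditions on $A$ and $J$, he assumed that $V\subset H$ is compact, that the Nemytskii operator of $\iota$ is compact on a space of functions of bounded $2$-variation (condition $H(U)$), and that a factorization, smallness or sign condition holds (condition $H_{aux}$). Convergence in $C([0,T];H)$ required in addition a monotonicity condition on $A$ \cite[Theorem 4]{K1}. He left open whether there are solutions which the method does not reach \cite[Remark 5]{K1}. The closest related results are the following.
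\begin{itemize}
\item In \cite{K2} Kalita treats $\theta$-schemes, time dependent operators and growth of order $p\in(1,\infty)$, extending the work of Emmrich \cite{E} on equations. Both compactness assumptions and a version of $H_{aux}$ remain, and the grids must be quasi-uniform. Strong convergence in $H$ at every time needs further conditions on $A$ and on the grids. Right-hand sides in $L^{p'}(0,T;V^*)+L^2(0,T;H)$ are left as an open problem.
\item Bartosz, Szafraniec and Zhao \cite{BSZ} use the Ehrling lemma to avoid $H_{aux}$. They prove weak convergence of a two-step scheme on uniform grids, when $V\subset H$ is compact and $\iota$ factors through an intermediate space. For recent work on fluids see \cite{HZ}, where a smallness condition is used, and \cite{Sz}.
\item For single valued pseudomonotone operators the compactness of $V\subset H$ is known to be unnecessary, see \cite{Sh,KR}. Weak convergence of Rothe--Galerkin schemes for such equations is proved in \cite{BR,BKR}.
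\item For gradient flows in finite dimension, De Giorgi observed that recursive global minimization from a fixed initial value may miss solutions. They can be recovered by approximate minimization \cite{G} or by perturbing the energy \cite{FS}. The latter paper also describes the history of this problem. For one-sided Lipschitz ordinary differential inclusions, trajectories can be approximated by the implicit Euler scheme \cite{MT}.
\end{itemize}

Our first result, Theorem \ref{thm:main}, removes $H_{aux}$, the compactness of the Nemytskii operator, the compactness of $V\subset H$ and all conditions on step ratios. At the same time it improves the convergence to the strong one in $C([0,T];H)$, with no monotonicity or time regularity of the operator. It also covers the right-hand sides left open in \cite{K2}.

The other results concern the question of \cite[Remark 5]{K1}. Theorem \ref{thm:missed} shows that the Rothe method can miss all but one of a continuum of solutions, even if $A=-\Delta$, $J\in C^1$ and $f=0$. In contrast to the setting of De Giorgi, we allow every solution of the elliptic problems, every sequence of grids and every approximation of $u_0$. Theorem \ref{thm:all} shows that small residuals restore all solutions. Proposition \ref{prop:rate} shows that their size has to depend on the data.

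Section \ref{sec:prel} collects the tools and Section \ref{sec:prblm} contains the assumptions. The discrete problem is solved in Section \ref{sec:rothe} and its convergence is proved in Section \ref{sec:conv}. Sections \ref{sec:missed} and \ref{sec:all} deal with the set of limits. Section \ref{sec:ex} gives examples, and settles the multiplicity question posed for the numerical example of \cite{K1}.

\section{Preliminaries}\label{sec:prel}
Let $V$ be a real, separable and reflexive Banach space, continuously and densely embedded in a Hilbert space $H$. We write $\|\cdot\|$ for the norm of $V$, $\langle\cdot,\cdot\rangle$ for duality pairings, $(\cdot,\cdot)$ for the scalar product of $H$, and $\wto$ for weak convergence. For $1<p<\infty$ and $q=p/(p-1)$ we put
$$
\C V=L^p(0,T;V),\qquad \C V^*=L^q(0,T;V^*),\qquad \C F=\C V^*+L^1(0,T;H),
$$
where $\C F$ has the usual norm of a sum of Banach spaces. The letters $c,C$ denote positive constants that may change from line to line.

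The Clarke subdifferential $\partial J$ of a locally Lipschitz functional on a Banach space has nonempty convex values. If $x_n\to x$ and $\xi_n\in\partial J(x_n)$, then every weak$*$ cluster point of $\{\xi_n\}$ lies in $\partial J(x)$ \cite[Propositions 2.1.2 and 2.1.5]{Cl}.

An operator $A:V\to V^*$ is pseudomonotone if $v_n\wto v$ and $\limsup\langle Av_n,v_n-v\rangle\le0$ imply $\langle Av,v-y\rangle\le\liminf\langle Av_n,v_n-y\rangle$ for all $y\in V$. For such a sequence it follows that $\langle Av_n,v_n-v\rangle\to0$ and $Av_n\wto Av$. We use the Browder--Hess theorem in the following form \cite[Proposition 1.3.66 and Theorem 1.3.70]{DMP}.

\begin{prop}\label{prop:BH}
Let $X$ be a reflexive Banach space and let $L:X\to2^{X^*}$ be bounded, with nonempty, closed and convex values. Assume that $w_n\wto w$, $\ell_n\in Lw_n$, $\ell_n\wto\ell$ and $\limsup\langle\ell_n,w_n-w\rangle\le0$ imply $\ell\in Lw$ and $\langle\ell_n,w_n-w\rangle\to0$. If $\inf_{\ell\in Lw}\langle\ell,w\rangle/\|w\|_X\to\infty$ as $\|w\|_X\to\infty$, then $L$ is surjective.
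\end{prop}

The next two facts are standard. We sketch the proofs because the usual formulations are more restrictive.

\begin{prop}\label{prop:tools}
(a) If $u\in\C V$ and $u'\in\C F$, then $u\in C([0,T];H)$ and
$$\|u(t)\|_H^2-\|u(0)\|_H^2=2\int_0^t\langle u',u\rangle\,ds\quad\text{for } t\in[0,T].$$
(b) If $U$ is a Banach space and $\iota:V\to U$ is linear and compact, then for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\|\iota v\|_U\le\varepsilon\|v\|+C_\varepsilon\|v\|_H$ for $v\in V$.
\end{prop}
\begin{proof}
(a) For $v\in C^1([0,T];V)$ with $v'=g_1+g_2$ the identity holds and gives
$$\|v\|_{C([0,T];H)}^2\le C\|v\|_{\C V}^2+2\|g_1\|_{\C V^*}\|v\|_{\C V}+2\|g_2\|_{L^1(0,T;H)}\|v\|_{C([0,T];H)}.$$
Extend $u$ by reflection and mollify it in time. By the last inequality the mollifications form a Cauchy sequence in $C([0,T];H)$, so the identity passes to the limit.

(b) Otherwise there are $v_n$ with $\|v_n\|=1$ and $\|\iota v_n\|_U>\varepsilon+n\|v_n\|_H$. Then $v_n\to0$ in $H$, so $v_n\wto0$ in $V$ and $\iota v_n\to0$, a contradiction.
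\end{proof}

\section{Problem formulation and assumptions}\label{sec:prblm}
For problem \eqref{eq:hvi} we take $p=2$ and assume only the following.
\begin{itemize}
\item[$H(A)$:] $A:V\to V^*$ is pseudomonotone, $\|Av\|_{V^*}\le C(1+\|v\|)$ and $\langle Av,v\rangle\ge\alpha_0\|v\|^2-C(1+\|v\|_H^2)$ for $v\in V$, with $\alpha_0>0$.
\item[$H(J)$:] $U$ is a Banach space, $J:U\to\mathbb R$ is locally Lipschitz, and $\|\xi\|_{U^*}\le C(1+\|x\|_U)$ for $x\in U$ and $\xi\in\partial J(x)$.
\item[$H(\iota)$:] $\iota:V\to U$ is linear and compact.
\end{itemize}
We treat \eqref{eq:hvi} as a special case of the problem
\begin{equation}\label{eq:main}
u'(t)+B(t,u(t))\ni f(t),\qquad u(0)=u_0,
\end{equation}
with any $p\in(1,\infty)$, under the following assumptions.
\begin{itemize}
\item[$H(B)$:] $B:(0,T)\times V\to2^{V^*}$. There are $\alpha>0$, $\lambda\ge0$, nonnegative $\beta\in L^1(0,T)$ and $\gamma\in L^q(0,T)$, and a nondecreasing $a:[0,\infty)\to[0,\infty)$ such that for all $t$ and $v$
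\begin{itemize}
\item[$(i)$] $B(t,v)$ is nonempty and convex, and $B(\cdot,v)$ has a measurable selection,
\item[$(ii)$] $\|b\|_{V^*}\le a(\|v\|_H)(\gamma(t)+\|v\|^{p-1})$ for $b\in B(t,v)$,
\item[$(iii)$] $\langle b,v\rangle\ge\alpha\|v\|^p-\beta(t)(1+\|v\|_H^2)$ for $b\in B(t,v)$,
\item[$(iv)$] if $v_n\wto v$ in $V$, $b_n\in B(t,v_n)$, $b_n\wto b$ in $V^*$, and the numbers $\langle b_n,v_n-v\rangle+\lambda\|v_n-v\|_H^2$ have nonpositive upper limit, then they tend to $0$ and $b\in B(t,v)$.
\end{itemize}
\item[$H_0$:] $f\in\C F$ and $u_0\in H$.
\end{itemize}
By $(iv)$ the sets $B(t,v)$ are closed. We say that $H(B)_+$ holds if, in addition, the premises of $(iv)$ imply $v_n\to v$ in $V$.

A solution of \eqref{eq:main} is a function $u\in\C V\cap C([0,T];H)$ such that $u(0)=u_0$ and $u'+b=f$ for some $b\in\C V^*$ with $b(t)\in B(t,u(t))$ a.e. For \eqref{eq:hvi} this is the notion used in \cite{K1}. The set of all solutions is denoted by $\C S$.

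\begin{lemma}\label{lem:hvi}
Under $H(A)$, $H(J)$ and $H(\iota)$ the operator $B(v)=Av+\iota^*\partial J(\iota v)$ satisfies $H(B)$ with $p=2$ and $\lambda=0$.
\end{lemma}
\begin{proof}
Conditions $(i)$ and $(ii)$ are clear. As in \cite{BSZ}, Proposition \ref{prop:tools}(b) gives $|\langle\xi,\iota v\rangle|\le\frac{\alpha_0}2\|v\|^2+C(1+\|v\|_H^2)$ for $\xi\in\partial J(\iota v)$, which proves $(iii)$.

In $(iv)$ write $b_n=Av_n+\iota^*\xi_n$ with $\xi_n\in\partial J(\iota v_n)$. Since $\iota v_n\to\iota v$ and $\{\xi_n\}$ is bounded, we have $\langle\xi_n,\iota(v_n-v)\rangle\to0$. Pseudomonotonicity now gives $\langle Av_n,v_n-v\rangle\to0$ and $Av_n\wto Av$. Any weak$*$ cluster point $\xi$ of $\{\xi_n\}$ lies in $\partial J(\iota v)$ and satisfies $b=Av+\iota^*\xi$.
\end{proof}

\begin{rem}
In the same way the operators $A(t,\cdot)+\iota^*F(t,\iota\,\cdot)$ of \cite{K2} satisfy $H(B)$. Compactness cannot simply be omitted from $H(\iota)$. Indeed, for $U=V=H_0^1(\Omega)$, $A=-\Delta$ and $J(v)=-\|\nabla v\|_{L^2}^2$, problem \eqref{eq:hvi} is the backward heat equation.
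\end{rem}

The next lemma serves both to solve the discrete problem and to pass to the limit. It is a multivalued version of the pointwise argument of \cite{Hi,BM,Sh}, also used in \cite{K1,KR}.

\begin{lemma}\label{lem:key}
Assume $H(B)$ and let $I\subset(0,T)$ be an interval. Let $\{w_n\}$ be bounded in $L^p(I;V)\cap L^\infty(I;H)$, let $w\in L^p(I;V)$, and let $w_n(t)\wto w(t)$ in $H$ for a.e.\ $t$. Let $b_n$ be measurable with $b_n(t)\in B(t,w_n(t))$ a.e., and put
$$G_n(t)=\langle b_n(t),w_n(t)-w(t)\rangle+\lambda\|w_n(t)-w(t)\|_H^2.$$
(a) The negative parts $G_n^-$ tend to $0$ in $L^1(I)$.

\noindent(b) If $b_n\wto b$ in $L^q(I;V^*)$ and $\limsup\int_IG_n\,dt\le0$, then $b(t)\in B(t,w(t))$ a.e. Under $H(B)_+$ we also have $w_n\to w$ in $L^p(I;V)$.
\end{lemma}
\begin{proof}
By $(ii)$, $(iii)$ and the Young inequality there is a nonnegative $k\in L^1(I)$, independent of $n$, such that
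\begin{equation}\label{eq:below}
G_n(t)\ge\tfrac\alpha2\|w_n(t)\|^p-k(t).
\end{equation}
Fix $t$ outside a null set. Along any subsequence on which $G_n(t)$ is bounded above, $w_n(t)$ is bounded in $V$. Along it, therefore, $w_n(t)\wto w(t)$ in $V$ and $b_n(t)$ is bounded in $V^*$. By $(iv)$ no such subsequence of $G_n(t)$ can have a negative limit. Thus $G_n^-\to0$ a.e., and (a) follows since $G_n^-\le k$.

In (b), the identity $|G_n|=G_n+2G_n^-$ gives $G_n\to0$ in $L^1(I)$, and hence a.e.\ for a subsequence. For a.e.\ $t$ the sequence $b_n(t)$ is then bounded, and by $(iv)$ all its weak subsequential limits lie in $B(t,w(t))$. By the Mazur lemma, convex combinations of the tails of $\{b_n\}$ converge to $b$ a.e. So for a.e.\ $t$ and all $y\in V$
$$\langle b(t),y\rangle\le\limsup\langle b_n(t),y\rangle\le\sup\{\langle\eta,y\rangle:\eta\in B(t,w(t))\}.$$
As $B(t,w(t))$ is closed and convex, it contains $b(t)$.

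Under $H(B)_+$ we also get $w_n(t)\to w(t)$ in $V$ for a.e.\ $t$. The functions $\|w_n\|^p$ are uniformly integrable by \eqref{eq:below}, so $w_n\to w$ in $L^p(I;V)$ by the Vitali theorem. The argument applies to any subsequence, so the whole sequence converges.
\end{proof}

\section{The Rothe problem}\label{sec:rothe}
Let $\pi=\{0=t_0<\dots<t_N=T\}$ be a grid, and put $I_k=(t_{k-1},t_k]$, $\tau_k=t_k-t_{k-1}$ and $|\pi|=\max_k\tau_k$. Let $\theta_k\in[\frac12,1]$ and let $X$ be a closed subspace of $V$. Given $u^0\in H$ and $g\in\C F$, we seek $u^k\in H$ and $b\in\C V^*$ such that for $k=1,\dots,N$
\begin{equation}\label{eq:scheme}
\begin{gathered}
w^k:=\theta_ku^k+(1-\theta_k)u^{k-1}\in X,\qquad b(t)\in B(t,w^k)\ \text{ for a.e. }t\in I_k,\\
(u^k-u^{k-1},v)+\int_{I_k}\langle b,v\rangle\,dt=\int_{I_k}\langle g,v\rangle\,dt\quad\text{for all }v\in X.
\end{gathered}
\end{equation}
If $B$ does not depend on $t$, $\theta_k=1$ and $X=V$, this is the Rothe scheme
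\begin{equation}\label{eq:rothe}
\frac{u^k-u^{k-1}}{\tau_k}+B(u^k)\ni\frac1{\tau_k}\int_{I_k}g\,dt.
\end{equation}
The scheme of \cite{K1} is obtained on a uniform grid, with $g=f$ or with a piecewise constant approximation of $f$.

Fix $\tau_0>0$ such that $\lambda\tau_0\le1$ and $\int_I\beta\,dt\le\frac18$ for all intervals $I$ of length at most $\tau_0$.

\begin{lemma}\label{lem:exist}
If $H(B)$ holds and $|\pi|\le\tau_0$, then \eqref{eq:scheme} has a solution.
\end{lemma}
\begin{proof}
For $w\in X$ let $Lw\subset X^*$ consist of the restrictions to $X$ of the functionals $\theta_k^{-1}w+\int_{I_k}b\,dt$, where $b$ is a measurable selection of $B(\cdot,w)$. Since $u^k-u^{k-1}=\theta_k^{-1}(w^k-u^{k-1})$, we have to solve $Lw^k\ni\theta_k^{-1}u^{k-1}+\int_{I_k}g\,dt$. We check the assumptions of Proposition \ref{prop:BH}.

The operator $L$ is bounded and has nonempty convex values. It is coercive, since $\langle\ell,w\rangle\ge\alpha\tau_k\|w\|^p-\frac18$ for $\ell\in Lw$. Let $w_n,\ell_n$ be as in Proposition \ref{prop:BH}, and let $b_n$ be the corresponding selections. We apply Lemma \ref{lem:key} on $I_k$ to the constant functions $w_n$. We have
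$$\langle\ell_n,w_n-w\rangle=(\theta_k^{-1}-\lambda\tau_k)\|w_n-w\|_H^2+\int_{I_k}G_n\,dt+o(1),$$
where the first term on the right is nonnegative. Hence $\limsup\int_{I_k}G_n\,dt\le0$, and part (a) gives $\langle\ell_n,w_n-w\rangle\to0$. A subsequence of $\{b_n\}$ converges weakly in $L^q(I_k;V^*)$, and part (b) gives $\ell\in Lw$. Taking $w_n=w$ shows that $Lw$ is closed.
\end{proof}

Let $\bar u=w^k$ on $I_k$. We take $v=w^k$ in \eqref{eq:scheme} and use the identity
$$(u^k-u^{k-1},w^k)=\tfrac12\|u^k\|_H^2-\tfrac12\|u^{k-1}\|_H^2+(\theta_k-\tfrac12)\|u^k-u^{k-1}\|_H^2.$$
Summation gives, for $m=0,\dots,N$,
\begin{equation}\label{eq:energy}
\frac12\|u^m\|_H^2+\int_0^{t_m}\langle b,\bar u\rangle\,dt\le\frac12\|u^0\|_H^2+\int_0^{t_m}\langle g,\bar u\rangle\,dt.
\end{equation}

\begin{lemma}\label{lem:bounds}
Let $H(B)$ hold, $|\pi|\le\tau_0$ and $\|u^0\|_H+\|g\|_{\C F}\le R$. Then every solution of \eqref{eq:scheme} satisfies
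$$\max_k\|u^k\|_H+\|\bar u\|_{\C V}+\|b\|_{\C V^*}\le C,$$
where $C$ depends only on $R$, $T$ and the data in $H(B)$.
\end{lemma}
\begin{proof}
Write $g=g_1+g_2$ with $\|g_1\|_{\C V^*}+\|g_2\|_{L^1(0,T;H)}\le R+1$. Put $Y_m=\max_{k\le m}\|u^k\|_H^2$ and $\beta_k=\int_{I_k}\beta\,dt$, and note that $\|w^k\|_H^2\le Y_k$. From \eqref{eq:energy}, $(iii)$ and the Young inequality,
\begin{equation}\label{eq:apriori}
\frac12\|u^m\|_H^2+\frac\alpha2\int_0^{t_m}\|\bar u\|^p\,dt\le C+\sum_{k=1}^m\beta_kY_k+(R+1)Y_m^{1/2}.
\end{equation}
The right side is nondecreasing in $m$, so $Y_m\le C+4\sum_{k\le m}\beta_kY_k$. As $\beta_m\le\frac18$, we get $Y_m\le C+8\sum_{k<m}\beta_kY_k$, and therefore $Y_N\le C\exp(8\|\beta\|_{L^1})$. The other bounds follow from \eqref{eq:apriori} and $(ii)$.
\end{proof}

\section{Convergence of the Rothe method}\label{sec:conv}
Consider a sequence of problems \eqref{eq:scheme} with grids $\pi_n$, spaces $X_n$, data $u_n^0$ and $g=f_n$, and arbitrary parameters $\theta_{n,k}\in[\frac12,1]$. We assume
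\begin{itemize}
\item[$H(D)$:] $|\pi_n|\to0$, $\dist_V(v,X_n)\to0$ for every $v\in V$, $u_n^0\to u_0$ in $H$, and $f_n\to f$ in $\C F$.
\end{itemize}
For large $n$ choose any solution of the $n$-th problem. Denote by $u_n\in C([0,T];H)$ the piecewise linear interpolant of its values $u^k$, and by $\bar u_n,b_n$ the corresponding functions $\bar u,b$.

\begin{thm}\label{thm:main}
Assume $H(B)$, $H_0$ and $H(D)$. Then \eqref{eq:main} has a solution, and every subsequence has a further subsequence such that, for some $u\in\C S$,
$$u_n\to u\ \text{ in }C([0,T];H),\qquad\bar u_n\to u\ \text{ in }L^\infty(0,T;H),$$
$$\bar u_n\wto u\ \text{ in }\C V,\qquad b_n\wto f-u'\ \text{ in }\C V^*.$$
In particular $\dist_{C([0,T];H)}(u_n,\C S)\to0$ for the whole sequence. Under $H(B)_+$ the convergence of $\bar u_n$ in $\C V$ is strong.
\end{thm}
\begin{proof}
By Lemma \ref{lem:bounds} we may assume that $\bar u_n\to w$ weakly in $\C V$ and weakly$*$ in $L^\infty(0,T;H)$, and that $b_n\wto b$ in $\C V^*$. Define $u(t)=u_0+\int_0^t(f-b)\,ds\in V^*$. In the three claims below, $t\in[0,T]$ and $s_n\in\pi_n$ are any nodes with $s_n\to t$.

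\smallskip\noindent\textbf{Claim 1.} \textit{$u_n(s_n)\wto u(t)$ in $H$.}
For $v\in V$ take $v_n\in X_n$ with $v_n\to v$ in $V$. Summing \eqref{eq:scheme}, we get
$$(u_n(s_n),v_n)=(u_n^0,v_n)+\int_0^{s_n}\langle f_n-b_n,v_n\rangle\,ds\to\langle u(t),v\rangle.$$
The claim follows, because $u_n(s_n)$ is bounded in $H$ and $V$ is dense in $H$.

The value $\bar u_n(t)$ is a convex combination of the values of $u_n$ at the two nodes adjacent to $t$. Hence $\bar u_n(t)\wto u(t)$ in $H$ for all $t\in(0,T]$, and $w=u$ by dominated convergence. By Proposition \ref{prop:tools}(a), $u\in C([0,T];H)$. Lemma \ref{lem:key} applies with $w_n=\bar u_n$, and $G_n$ will denote the functions defined there.

\smallskip\noindent\textbf{Claim 2.} \textit{We have}
\begin{equation}\label{eq:defect}
\frac12\|u_n(s_n)-u(t)\|_H^2+\int_0^{s_n}G_n\,ds\le\lambda\int_0^{s_n}\|\bar u_n-u\|_H^2\,ds+o(1).
\end{equation}
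By \eqref{eq:energy},
$$\frac12\|u_n(s_n)\|_H^2+\int_0^{s_n}\langle b_n,\bar u_n-u\rangle\,ds\le\frac12\|u_n^0\|_H^2+\int_0^{s_n}\big(\langle f_n,\bar u_n\rangle-\langle b_n,u\rangle\big)\,ds.$$
We have $\mathbf 1_{(0,s_n)}f_n\to\mathbf 1_{(0,t)}f$ in $\C F$ and $\mathbf 1_{(0,s_n)}u\to\mathbf 1_{(0,t)}u$ in $\C V$. So the right side tends to
$$\frac12\|u_0\|_H^2+\int_0^t\langle f-b,u\rangle\,ds=\frac12\|u(t)\|_H^2.$$
By Claim 1, $\|u_n(s_n)\|_H^2-\|u(t)\|_H^2=\|u_n(s_n)-u(t)\|_H^2+o(1)$. This proves \eqref{eq:defect}.

\smallskip\noindent\textbf{Claim 3.} \textit{$u_n(s_n)\to u(t)$ in $H$.}
The function $d(t)=\limsup\|\bar u_n(t)-u(t)\|_H^2$ is bounded and measurable. By \eqref{eq:defect}, Lemma \ref{lem:key}(a) and the Fatou lemma,
$$\limsup\|u_n(s_n)-u(t)\|_H^2\le2\lambda\int_0^td(s)\,ds.$$
We use this for both nodes adjacent to $t$. By convexity, $d(t)\le2\lambda\int_0^td(s)\,ds$. The Gronwall lemma gives $d=0$, and the claim follows.

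\smallskip
Since $[0,T]$ is compact and $u$ is continuous, Claim 3 implies $\max_{s\in\pi_n}\|u_n(s)-u(s)\|_H\to0$. Hence both interpolants converge to $u$ uniformly. Now \eqref{eq:defect} with $s_n=T$ gives $\limsup\int_0^TG_n\,ds\le0$. Lemma \ref{lem:key}(b) yields $b(t)\in B(t,u(t))$ a.e., so $u\in\C S$. It also yields the last assertion.
\end{proof}

\begin{cor}\label{cor:hvi}
Under $H(A)$, $H(J)$, $H(\iota)$, $H_0$ and $H(D)$, Theorem \ref{thm:main} applies to \eqref{eq:hvi}. Moreover:
\begin{itemize}
\item[(a)] For the scheme \eqref{eq:rothe} on uniform grids, with $f_n\to f$ in $\C V^*$ and $\|u_n^0\|\le C|\pi_n|^{-1/2}$, the subsequence also satisfies $u_n\wto u$ in $\C V$ and $u_n'\wto u'$ in $\C V^*$.
\item[(b)] Suppose that, with $m_1>0$ and arbitrary $m_2,m_3\ge0$,
\begin{align*}
\langle Av-Aw,v-w\rangle&\ge m_1\|v-w\|^2-m_2\|v-w\|_H^2,\\
\langle\xi-\eta,x-y\rangle&\ge-m_3\|x-y\|_U^2
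\end{align*}
for all $v,w\in V$, $x,y\in U$, $\xi\in\partial J(x)$ and $\eta\in\partial J(y)$. Then the solution is unique, and the whole sequences $u_n$ and $\bar u_n$ converge strongly in $C([0,T];H)$ and $\C V$, respectively.
\end{itemize}
\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{lem:hvi}. In (a), $u_n'$ consists of the mean values of $f_n-b_n$, so it is bounded in $\C V^*$. Also $\|u_n\|_{\C V}^2\le|\pi_n|\|u_n^0\|^2+\|\bar u_n\|_{\C V}^2$ is bounded.

In (b), Proposition \ref{prop:tools}(b) gives $\lambda$ such that
$$\langle b-\tilde b,v-w\rangle+\lambda\|v-w\|_H^2\ge\tfrac{m_1}2\|v-w\|^2\quad\text{for }b\in B(v),\ \tilde b\in B(w).$$
So $H(B)_+$ holds with this $\lambda$, and uniqueness follows from the Gronwall lemma.
\end{proof}

\begin{rem}
Corollary \ref{cor:hvi} contains \cite[Theorem 2]{K1}. Part (b) does not need the relation $m_1\ge m_3\|\iota\|^2$, which \cite[Theorem 3]{K1} requires for boundary problems.
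\end{rem}

\section{Solutions which are not limits of the Rothe method}\label{sec:missed}
By a \emph{Rothe sequence} we mean any sequence $\{u_n\}$ of interpolants of solutions of \eqref{eq:rothe} with $g=f$, $|\pi_n|\to0$ and $u_n^0\to u_0$ in $H$. For $f=0$ this includes all sequences considered in \cite{K1}.

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a smooth, bounded and connected domain of measure $1$. Let $V=H^1(\Omega;\mathbb R^2)$ and $U=H=L^2(\Omega;\mathbb R^2)$, let $\iota$ be the embedding, and put $\langle Av,w\rangle=\int_\Omega\nabla v:\nabla w\,dx$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. For $z=(r\cos\varphi,r\sin\varphi)$ define
$$\psi(r)=2\chi(r)|1-r|^{1/2},\qquad j(z)=\int_0^r\psi(s)\,ds+\chi(r)(1-\sin\varphi).$$
Then $j\in C^1(\mathbb R^2)$, $|\nabla j(z)|\le C(1+|z|)$ and
\begin{equation}\label{eq:radial}
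z\cdot\nabla j(z)\ge|z|\psi(|z|)\ge0.
\end{equation}
The functional $J(v)=\int_\Omega j(v)\,dx$ is of class $C^1$ on $H$. We take $T=\frac12$, $f=0$ and $u_0\equiv(1,0)$, so that \eqref{eq:hvi} reads
\begin{equation}\label{eq:system}
u_t-\Delta u+\nabla j(u)=0,\qquad\partial u/\partial n=0\ \text{ on }\partial\Omega,\qquad u(0)\equiv(1,0).
\end{equation}
All assumptions of \cite[Theorem 2]{K1} hold. For each $a\in[0,\frac12]$ there is a solution $u^{(a)}$, constant in space, whose polar coordinates are given by
$$r(t)=1-(t-a)_+^2,\qquad\varphi'=r^{-2}\cos\varphi,\qquad\varphi(0)=0.$$
It moves along the unit circle until time $a$ and then leaves it. We will show that the numerical dissipation of the scheme forces an immediate departure. For $v\in V$ put
$$m(v)=1-\|v\|_H^2,\qquad D(v)=\int_\Omega|\nabla v|^2+|v|\psi(|v|)\,dx.$$
The first definition is also used for $v\in H$. We need an inequality of the kind used in energy proofs of finite time extinction.

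\begin{lemma}\label{lem:ineq}
There are $\delta,c>0$ and $\nu>2$ such that every $v\in V$ with $\|v-u_0\|_H\le\delta$ satisfies
$$\Big|\int_\Omega\nabla j(v)\,dx\Big|\ge\frac12,\qquad D(v)\ge c|m(v)|^{1-1/\nu}.$$
\end{lemma}
\begin{proof}
Since $\nabla j(1,0)=(0,-1)$, the first inequality holds by continuity for some $\delta\le\frac14$.

Put $s=1-|v|$ and $D=D(v)$. Then $|\nabla s|\le|\nabla v|$ and $\|s\|_{L^2}\le\frac14$. So the set $E=\{|s|\le\frac12\}$ has measure at least $\frac34$. On $E$ we have $|v|\psi(|v|)\ge|s|^{1/2}\ge s^2$. Fix $\kappa>2$ with $H^1(\Omega)\subset L^\kappa(\Omega)$, and let $\bar s$ be the mean of $s$. The Sobolev--Poincar\'e inequality gives $\|s-\bar s\|_{L^\kappa}\le CD^{1/2}$, and then
$$|E|^{1/2}|\bar s|\le\|s\|_{L^2(E)}+\|s-\bar s\|_{L^2}\le CD^{1/2}.$$
Thus $\int_\Omega|s|^\kappa\,dx\le CD^{\kappa/2}$. Splitting $\Omega$ at the level $|s|=\eta\in(0,\frac12]$, we get
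\begin{align*}
|m(v)|\le\int_\Omega2|s|+s^2\,dx&\le3\eta^{1/2}\int_E|s|^{1/2}\,dx+3\eta^{1-\kappa}\int_\Omega|s|^\kappa\,dx\\
&\le C\big(\eta^{1/2}D+\eta^{1-\kappa}D^{\kappa/2}\big).
\end{align*}
Let $\mu=\frac{\kappa-2}{2\kappa-1}\in(0,\frac12)$. For $0<D\le1$ the choice $\eta=\frac12D^\mu$ gives $|m(v)|\le CD^{1+\mu/2}$. This bound also holds for $D=0$, and for $D>1$ because $|m(v)|\le1$. We take $\nu=1+2/\mu$.
\end{proof}

\begin{thm}\label{thm:missed}
Every Rothe sequence for \eqref{eq:system} converges to $u^{(0)}$ in $C([0,T];H)$. Hence no solution $u^{(a)}$ with $a\in(0,\frac12]$ is a limit, even a weak one, of a subsequence of a Rothe sequence.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main} it suffices to assume that $u_n\to u\in\C S$ in $C([0,T];H)$ and to prove $u=u^{(0)}$.

\smallskip\noindent\textbf{Claim 1.} \textit{$\|u(t)\|_H<1$ for all small $t>0$.}
Choose $t_*>0$ with $\|u(t)-u_0\|_H\le\delta/2$ on $[0,t_*]$. For large $n$, Lemma \ref{lem:ineq} applies to all $u^k$ with $0<t_k\le t_*$. Testing \eqref{eq:rothe} with constant vectors gives
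$$\|u^k-u^{k-1}\|_H\ge\Big|\int_\Omega u^k-u^{k-1}\,dx\Big|=\tau_k\Big|\int_\Omega\nabla j(u^k)\,dx\Big|\ge\frac{\tau_k}2.$$
Write $m(u^k)=|y_k|^{\nu-1}y_k$ with $y_k\in\mathbb R$. Testing with $2\tau_ku^k$ and using \eqref{eq:radial}, we obtain
\begin{equation}\label{eq:gain}
m(u^k)-m(u^{k-1})\ge\|u^k-u^{k-1}\|_H^2+2\tau_kD(u^k)\ge c\tau_k(\tau_k+|y_k|^{\nu-1}).
\end{equation}
In particular $d_k=y_k-y_{k-1}>0$. If $d_k\le\tau_k$, then the mean value theorem, together with $\tau_k\le1$ and $\nu>2$, gives
$$m(u^k)-m(u^{k-1})\le\nu d_k(|y_k|+\tau_k)^{\nu-1}\le\nu2^{\nu-1}d_k(|y_k|^{\nu-1}+\tau_k).$$
Comparing with \eqref{eq:gain}, we see that in every case $d_k\ge c\tau_k$, with $c$ independent of $k$ and $n$. We sum over $k$ and let $n\to\infty$. Since $y_0\to0$, we get $m(u(t))\ge(ct)^\nu$ on $[0,t_*]$.

\smallskip\noindent\textbf{Claim 2.} \textit{$|u(t)|\le1-t^2$ a.e.\ in $\Omega$, for every $t$.}
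Since $u_0\in V$ and $\nabla j(u)\in L^2(0,T;H)$, linear theory gives $u'\in L^2(0,T;H)$. Let $\rho$ be a positive $C^1$ function of time, and test \eqref{eq:system} with $(|u|-\rho)_+u/|u|$. The diffusion term is nonnegative, so by \eqref{eq:radial}
\begin{equation}\label{eq:compare}
\frac12\frac d{dt}\int_\Omega(|u|-\rho)_+^2\,dx\le-\int_\Omega(\psi(|u|)+\rho')(|u|-\rho)_+\,dx.
\end{equation}
Taking $\rho$ constant shows that $\|u(t)\|_{L^\infty}$ is nonincreasing. So $\zeta=1-|u|^2\ge0$. Testing \eqref{eq:system} with $2\phi u$, where $0\le\phi\in H^1(\Omega)\cap L^\infty(\Omega)$, shows that $\zeta$ is a weak supersolution of the Neumann heat equation. By Claim 1, $\zeta(t)\not\equiv0$ for small $t>0$. At each positive time the Neumann heat kernel has a positive lower bound on $\Omega\times\Omega$. Hence for every $t_0\in(0,T)$ there is $\sigma\in(0,t_0)$ such that $|u(t_0)|\le1-\sigma^2$. This bound persists for $t\ge t_0$.

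For $t\ge t_0$ take $\rho(t)=1-(t-t_0+\sigma)^2\in[\frac34,1-\sigma^2]$. Then $\rho'=-\psi(\rho)$, and $\psi$ is Lipschitz on $[0,1-\sigma^2]$. So \eqref{eq:compare} and the Gronwall lemma give $|u(t)|\le\rho(t)\le1-(t-t_0)^2$. We let $t_0\to0$.

\smallskip\noindent\textbf{Claim 3.} \textit{$u=u^{(0)}$.}
We argue as in the Nagumo uniqueness theorem. On the disc $|z|\le1-t^2$, the Hessian of the first term of $j$ has the eigenvalues $\psi(r)/r\ge0$ and $\psi'(r)\ge-(1-r)^{-1/2}\ge-1/t$. The second term of $j$ is smooth. By Claim 2 the difference $w=u-u^{(0)}$ satisfies
$$\frac d{dt}\|w\|_H^2\le2\Big(\frac1t+C\Big)\|w\|_H^2.$$
Thus $t^{-1}e^{-Ct}\|w(t)\|_H$ is nonincreasing on $(0,T]$. On the other hand
$$\|w(t)\|_H\le\int_0^t\|\nabla j(u)-\nabla j(u^{(0)})\|_H\,ds=o(t)\quad\text{as }t\to0,$$
because the integrand is continuous and vanishes at $0$. Hence $w=0$.
\end{proof}

On uniform grids the same phenomenon occurs for a scalar HVI. Let $V=H^1(0,1)$, $U=H=L^2(0,1)$, $T=3$, and consider
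\begin{equation}\label{eq:scalar}
u_t-u_{xx}+\partial j(u)\ni f(t),\qquad u_x(0,t)=u_x(1,t)=0,\qquad u(0)=0,
\end{equation}
where now
$$j(r)=|r|+\tfrac12r^2-\tfrac23(r-1)_+^{3/2},\qquad f(t)=\begin{cases}0,&0<t<1,\\1+t,&1<t<2,\\2,&2<t<3.\end{cases}$$
Put $y(t)=\min\{(t-1)_+,1\}$. Direct substitution shows that $y(t)+(1-e^{-(t-a)_+/2})^2$ is a solution for every $a\in[2,3]$.

\begin{prop}\label{prop:scalar}
Every Rothe sequence for \eqref{eq:scalar} on uniform grids converges to $y$ in $C([0,T];H)$.
\end{prop}
\begin{proof}
Let $n$ be large, let $\tau$ be the step, and put $M_k=\max_{[0,1]}(u^k)_+$. If $k\ge2$ and $M_k>0$, then $u^k$ is $C^2$ near its maximum point. At that point $u^k_{xx}\le0$; at an endpoint this follows from the Neumann condition. Hence
\begin{equation}\label{eq:max}
(1+\tau)M_k\le M_{k-1}+\int_{I_k}(f-1)\,dt+\tau(M_k-1)_+^{1/2}\quad\text{if }M_k>0.
\end{equation}
For $k\ge2$ with $t_k\le1$ this gives $M_k\le(M_{k-1}-\tau)_+$. Since $\xi r\ge0$ for $\xi\in\partial j(r)$, \eqref{eq:energy} gives $\sum_{0<t_k\le1}\tau\|u^k\|^2\le\frac32\|u^0\|_H^2$, which tends to $0$. So $M_k\le\frac14$ at some node in $(0,\frac12]$. Therefore $M_l=0$ at the last node $t_l\le1$.

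Put $E_k=y(t_k)-M_k$, so that $E_l=0$, and $\delta_k=\int_{I_k}(y(t_k)-y(t))\,dt\ge0$. Since $y'+y=(f-1)_+$, we deduce from \eqref{eq:max} that
$$(1+\tau)E_k\ge E_{k-1}+\delta_k-\tau(M_k-1)_+^{1/2}\quad\text{for }k>l.$$
This inequality clearly holds for $M_k=0$ as well. Suppose that $k>l$ is the first index with $s=M_k-1>0$. Then $E_{k-1}\ge e^{-3}\sum_{l<i<k}\delta_i$. As $E_k=y(t_k)-1-s<0$, we also have
$$1-y(t_k)+E_{k-1}\le\tau\sqrt s-s\le\tau^2/4.$$
If $t_k\le\frac32$, the left side is at least $\frac12$. Otherwise it is at least $e^{-3}\tau/8$, because $\delta_i=\tau^2/2$ whenever $I_i\subset[1,\frac32]$. Both cases are impossible for small $\tau$.

So every limit $u$ given by Theorem \ref{thm:main} vanishes on $[0,1]$ and satisfies $u\le1$. Since $\partial j$ is monotone on $(-\infty,1]$, testing the difference of the inclusions with $u-y$ gives $u=y$.
\end{proof}

\begin{rem}
Proposition \ref{prop:scalar} uses both the uniform grid and the mean values of $f$. We do not know whether a scalar semilinear heat equation with $f=0$ can behave as in Theorem \ref{thm:missed}.
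\end{rem}

\section{Approximation of the whole solution set}\label{sec:all}
In this section $B$ does not depend on $t$ and $f\in\C V^*$, as in \cite{K1}. For $\varepsilon\ge0$ let $\C S(\pi,\varepsilon)$ be the set of piecewise linear interpolants of all solutions of \eqref{eq:rothe} with
$$\|u^0-u_0\|_H+\|g-f\|_{\C V^*}\le\varepsilon.$$
Thus $\varepsilon$ is a tolerance for the initial value and for the residuals of the elliptic problems. All distances below are taken in $C([0,T];H)$.

Since $B$ may be discontinuous, mean values of a solution need not solve \eqref{eq:rothe} with a small residual. We use point values on a shifted grid instead. The shift is chosen by averaging, as in Doob's classical approximation of measurable functions by step functions.

\begin{lemma}\label{lem:sample}
Assume $H(B)$ and let $u\in\C S$. For every $\varepsilon>0$ there is $h>0$ such that $\dist(u,\C S(\pi,\varepsilon))\le\varepsilon$ for all grids with $|\pi|\le h$.
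\end{lemma}
\begin{proof}
Put $f=0$ on $(T,T+1)$. By Theorem \ref{thm:main}, $u$ extends to a solution on $[0,T+1]$. Let $b=f-u'$. For $\phi\in\{b,f\}$ the quantity
$$\omega_\phi(h)=\sup_{0\le r\le2h}\|\phi(\cdot+r)-\phi\|_{\C V^*}$$
tends to $0$ with $h$. Let $|\pi|\le h\le\frac12$. For $\sigma\in(0,h)$ put $b_\sigma(t)=b(t_k+\sigma)$ on $I_k$. For $t\in I_k$ we have $t_k+\sigma-t\in(0,2h)$, so the Fubini theorem gives
$$\frac1h\int_0^h\|b_\sigma-b\|_{\C V^*}^q\,d\sigma\le\frac1h\int_0^{2h}\|b(\cdot+r)-b\|_{\C V^*}^q\,dr\le2\omega_b(h)^q.$$
For a.e.\ $\sigma$ we have $u(t_k+\sigma)\in V$ and $b(t_k+\sigma)\in B(u(t_k+\sigma))$ for all $k$. We choose such a $\sigma$ with $\|b_\sigma-b\|_{\C V^*}\le2\omega_b(h)$.

The values $u^k=u(t_k+\sigma)$ solve \eqref{eq:rothe} with
$$g=u'(\cdot+\sigma)+b_\sigma=f(\cdot+\sigma)-b(\cdot+\sigma)+b_\sigma,$$
and $\|g-f\|_{\C V^*}\le\omega_f(h)+3\omega_b(h)$. Both $\|u^0-u_0\|_H$ and the distance from the interpolant to $u$ are at most $\sup_{|t-s|\le2h}\|u(t)-u(s)\|_H$. All these bounds tend to $0$ with $h$.
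\end{proof}

\begin{thm}\label{thm:all}
Let $B$ be independent of $t$ and satisfy $H(B)$, and let $f\in\C V^*$, $u_0\in H$. Then $\C S$ is compact in $C([0,T];H)$. There is a function $\varepsilon_*(h)$, tending to $0$ as $h\to0$, such that
$$\C S(\pi_n,\varepsilon_n)\to\C S\quad\text{in the Hausdorff distance}$$
whenever $|\pi_n|\to0$, $\varepsilon_n\to0$ and $\varepsilon_n\ge\varepsilon_*(|\pi_n|)$. In particular this holds for \eqref{eq:hvi} under $H(A)$, $H(J)$ and $H(\iota)$.
\end{thm}
\begin{proof}
Let $v_n\in\C S$. By Lemma \ref{lem:sample} there are grids with $|\pi_n|\le1/n$ and functions $u_n\in\C S(\pi_n,1/n)$ within distance $2/n$ of $v_n$. By Theorem \ref{thm:main} a subsequence converges to an element of $\C S$. So $\C S$ is compact.

For each $m\in\mathbb N$ choose a finite $\frac1m$-net of $\C S$. Let $h_m$ be a value of $h$ for which Lemma \ref{lem:sample} holds with $\varepsilon=\frac1m$ for all elements of this net. We may assume that $h_m$ decreases strictly to $0$. Put $\varepsilon_*(h)=\frac1m$ for $h\in(h_{m+1},h_m]$. Then for large $n$
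$$\sup_{u\in\C S}\dist(u,\C S(\pi_n,\varepsilon_n))\le2\varepsilon_*(|\pi_n|)\to0.$$
Conversely, Theorem \ref{thm:main} gives $\dist(u_n,\C S)\to0$ for every choice of $u_n\in\C S(\pi_n,\varepsilon_n)$.
\end{proof}

By Theorem \ref{thm:missed} one cannot take $\varepsilon_*=0$. In fact no choice of $\varepsilon_*$ is valid for all problems.

\begin{prop}\label{prop:rate}
Let $\varepsilon(h)\ge0$ tend to $0$ as $h\to0$. There is a problem \eqref{eq:hvi} satisfying $H(A)$, with $J=0$ and $f=0$, a solution $u$, and uniform grids $\pi_n$ with $|\pi_n|\to0$, such that
$$\liminf_{n\to\infty}\dist\big(u,\C S(\pi_n,\varepsilon(|\pi_n|))\big)\ge\tfrac14.$$
\end{prop}
\begin{proof}
Let $T=1$ and let $V=H=\mathbb R\times\ell^2(\mathbb C)$, regarded as a real space. Choose $h_n\to0$ with $1/h_n\in\mathbb N$ and $\varepsilon(h_n)\le4^{-n}$. Put $\rho_n=2^{-n}h_n$, and let $\Pi_n$ be the projection of $\mathbb C$ onto the disc $|z|\le\rho_n$. Define
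$$A(y,z)=-\Big(|y|^{1/2}+\sum_{n\ge1}h_n^{-1}\min\big\{\rho_n,\big||z_n|-\rho_n\big|\big\},\ \big(ih_n^{-1}\Pi_nz_n\big)_{n\ge1}\Big).$$
The terms with index $n$ are bounded by $2^{-n}$. So $A$ has linear growth and maps weakly convergent sequences to strongly convergent ones. Since $V=H$, $H(A)$ holds. The function $u(t)=(0,(\rho_ne^{it/h_n})_n)$ solves $u'+Au=0$, and we take $u_0=u(0)$.

Let $\pi_n$ be the uniform grid with step $h=h_n$, write $\rho=\rho_n$, and take any element of $\C S(\pi_n,\varepsilon(h))$. Let $y^k,z^k$ be the components $y,z_n$ of its nodal values $u^k$, and put $r_k=\int_{I_k}\|g\|_H\,dt$. Then $\|u^0-u_0\|_H+\sum_kr_k\le4^{-n}$, and \eqref{eq:rothe} gives
\begin{align*}
|z^{k-1}|&\ge|z^k-i\Pi_nz^k|-r_k=\big(|z^k|^2+\min\{|z^k|,\rho\}^2\big)^{1/2}-r_k,\\
y^k-y^{k-1}&\ge h|y^k|^{1/2}+\min\big\{\rho,\big||z^k|-\rho\big|\big\}-r_k.
\end{align*}
Considering the cases $s\le1$, $1\le s\le2$ and $s\ge2$, we see that for $s\ge0$
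$$\big(s^2+\min\{s,1\}^2\big)^{1/2}-s+\min\{1,|s-1|\}\ge c_0:=\sqrt2-1.$$
With $s=|z^k|/\rho$ this yields
$$(y^k-|z^k|)-(y^{k-1}-|z^{k-1}|)\ge h|y^k|^{1/2}+c_0\rho-2r_k.$$
Put $P_m=h\sum_{k=1}^m|y^k|^{1/2}$. Since $y^0-|z^0|\ge-\rho-2\|u^0-u_0\|_H$, summation gives
$$y^m\ge P_m+2^{-n}c_0(t_m-\delta_n),\qquad\delta_n=(h_n+2^{1-n})/c_0\to0.$$
For $t_m>\delta_n$ we get $P_m-P_{m-1}>h\sqrt{P_m}$, and so $\sqrt{P_m}-\sqrt{P_{m-1}}\ge h/2$. Hence $y^N\ge P_N\ge(1-\delta_n)^2/4$ for large $n$, while the first component of $u(1)$ is $0$.
\end{proof}

\section{Examples}\label{sec:ex}
\textit{Problem settings.} We give two problems outside the assumptions of \cite{K1,K2}.
\begin{itemize}
\item Multivalued boundary condition. Let $\Omega$ be a bounded Lipschitz domain, $V\subset H^1(\Omega;\mathbb R^m)$ a closed subspace, $H$ its closure in $L^2(\Omega;\mathbb R^m)$, and $\iota$ the trace into $L^2(\partial\Omega;\mathbb R^m)$. Corollary \ref{cor:hvi} gives existence and uniform convergence for all $A$ and $J$ satisfying $H(A)$ and $H(J)$. No sign or smallness condition is needed. For finite element spaces $X_n$, the steps in time and space may be unrelated.

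\item Source term on an unbounded domain. Let $\Omega\subset\mathbb R^d$ be any open set, $V=H_0^1(\Omega)$ and $H=L^2(\Omega)$. Let $A$ satisfy $H(A)$, and let $j:\mathbb R\to\mathbb R$ be locally Lipschitz with $|\xi|\le c_1|r|$ for $\xi\in\partial j(r)$. Put
$$B(v)=Av+\{\xi\in H:\xi(x)\in\partial j(v(x))\text{ a.e.}\}.$$
Although $H(\iota)$ may fail, $H(B)$ holds with $\lambda=c_1+1$. Only $(iv)$ needs a proof. If $v_n\wto v$ in $V$, then $v_n\to v$ in $L^2_{loc}(\Omega)$, and so $|v_n-v|\wto0$ in $H$. Since $|\xi_n|\le c_1|v_n-v|+c_1|v|$, we get $(\xi_n,v_n-v)\ge-c_1\|v_n-v\|_H^2+o(1)$. Pseudomonotonicity gives $\liminf\langle Av_n,v_n-v\rangle\ge0$. So the premises of $(iv)$ force $v_n\to v$ in $H$. We conclude as in Lemma \ref{lem:hvi}, identifying the weak limit of $\xi_n$ by the Mazur lemma and the upper semicontinuity of $\partial j$.
\end{itemize}

\noindent\textit{The numerical example of \cite{K1}.} Section 8 of that paper considers
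\begin{equation}\label{eq:num}
u_t=u_{xx}\ \text{ in }(0,1),\quad u(0,t)=0,\quad-u_x(1,t)\in\partial j_1(u(1,t)),\quad u(x,0)=2.
\end{equation}
Here $\partial j_1(r)=\{r_+\}$ for $r<1$, $\partial j_1(1)=[0,1]$, and $\partial j_1(r)=\{0\}$ for $r>1$. The computations there produce many discrete solutions, and the multiplicity of solutions of \eqref{eq:num} is stated as an open problem.

\begin{prop}
Problem \eqref{eq:num} has exactly one solution.
\end{prop}
\begin{proof}
Existence follows from Corollary \ref{cor:hvi}. Let $u$ be a solution and let $\xi(t)\in\partial j_1(u(1,t))\subset[0,1]$ be its boundary selection. Expansion in eigenfunctions gives
$$u(1,t)=w(1,t)-\int_0^tK(t-s)\xi(s)\,ds,\qquad K(t)=2\sum_{n\ge1}e^{-(n-1/2)^2\pi^2t},$$
where $w$ solves the linear problem with $\xi=0$. The function $w(1,\cdot)$ is continuous, and by the strong maximum principle it decreases strictly from $2$ to $0$ on $[0,\infty)$. Define $t_*$ by $w(1,t_*)=1$.

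The kernel $K$ is positive and integrable, so $u(1,\cdot)$ is continuous. As long as $u(1,t)>1$ we have $\xi=0$. Hence $u=w$ for $t\le t_*$. For $t>t_*$ we have $u(1,t)\le w(1,t)<1$, so $\xi(t)=u(1,t)_+$. This boundary law is monotone, so it determines $u$ uniquely.
\end{proof}

By Theorem \ref{thm:main}, all branches of the finite element scheme used in \cite{K1} converge to this solution in $C([0,T];L^2(0,1))$ as $\Delta t,\Delta x\to0$. The multiplicity observed there is an effect of the discretization.

\end{document}
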